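\documentclass{elsart}
\usepackage{amsmath, amssymb}

\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Th}{\Theta}

\begin{document}
\begin{frontmatter}
\title{On a Three--Form which Computes Nurowski's Conformal Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  \v Cap and Sagerschnig attached a metric of signature $(2,3)$ to
  each generalized contact form for a generic rank two distribution in
  dimension five, and proved that its conformal class does not depend
  on the form. We show that this metric can be read off from a single
  three--form. Their theorem then follows from a short computation
  with wedge products, in which no connection or curvature has to be
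  transformed.

  The same computation applies to Cartan's coframe. It identifies the
  conformal class with Nurowski's, without any use of Weyl structures
  or of the Lie algebra of type $G_2$.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{1}
In 1910, E.~Cartan solved the equivalence problem for generic rank two
distributions on five--manifolds, see \cite{Cartan}. His solution is a
canonical coframe on a bundle of dimension fourteen, which is now
understood as a Cartan connection of type $G_2$. Almost a century
later, P.~Nurowski observed in \cite{Nurowski} that a quadratic
expression in five of Cartan's forms descends to a conformal structure
on the base.

Since Cartan's reduction is long, one would like to obtain this
structure directly from the distribution. A.~Agrachev and I.~Zelenko
did so in \cite{AZ}. They assemble the null cone from osculating
quadrics of projective curves attached to abnormal extremals, relying
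on earlier computations for Jacobi curves. A.~\v Cap and
K.~Sagerschnig gave a finer result in \cite{CS}. From a generalized
contact form $\al$ they construct a specific metric $g_\al$, and their
main theorem states that $g_{e^f\al}=e^{2f}g_\al$. The metric is
defined using a partial connection, two differential operators $\Phi$
and $\Psi$, and a projection onto the distribution. The proof consists
in finding the transformation law of each of these, the hardest being
that of the curvature--type operator $\Phi$. A second argument, based
on Weyl structures for parabolic geometries, shows that $g_\al$ lies
in Nurowski's class. K.~Sagerschnig and T.~Willse later recorded in
\cite[2.3]{SW} that $\Phi$ can be replaced by a simpler operator in
the formula for the projection.

This article gives a short proof of both results of \cite{CS}. A
generalized contact form algebraically determines a bundle map $J$
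from the tangent bundle onto the distribution and a two--form $\si$.
Writing $d\si=\al\wedge\tau$, where $\tau$ is annihilated by the
generalized Reeb field $r$, we find that
$$
g_\al(\ze,\ze)=\tfrac15\,(4\al\wedge d\al-3\,d\tau)(r,J\ze,\ze)
-\tfrac43\,\al(\ze)^2 .
$$
This formula explains the invariance. Apart from overall factors and a
multiple of $\si$, a rescaling changes $\al$ into $\al+3\be$ and
$\tau$ into $\tau-4\al\wedge\be$, for a one--form $\be$. Hence the
terms $\al\wedge d\be$, through which second derivatives of the
scaling factor would enter, cancel. What remains is to complete a
square.

Section \ref{2} contains this argument and the proof that the formula
gives exactly the metric of \cite{CS}. It uses only the calculus of
differential forms, and no result of the papers mentioned above. In
section \ref{3}, we insert Cartan's coframe into the lemma that proves
invariance and obtain Nurowski's metric. Cartan's structure equations
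enter only there, as part of the definition of Nurowski's class. The
partial computation of a Weyl structure, which serves as a tool in
\cite{CS}, is not needed and will not be recovered.

Generalized contact forms, their extensions and their Reeb fields are
due to \cite{CS}, as are the transformation laws for the latter two,
which reappear in \eqref{shift}. The identity \eqref{PhiPsi} is
equivalent to the one stated in \cite[2.3]{SW}. A weighted two--form
with the same kernel as $\si$ is central to the work \cite{HS} of
M.~Hammerl and K.~Sagerschnig, where it occurs as a conformal Killing
form of the conformal structure once that has been constructed. We
have not found the three--form $4\al\wedge d\al-3\,d\tau$ used to
construct the metric in the literature.

\section{The metric and its conformal invariance}\label{2}
We first obtain the extension of a generalized contact form and its
Reeb field from $d\si$. Then we define the metric and check that it
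agrees with the one in \cite{CS}. The last two subsections prove
invariance, and they do not depend on that check.

\subsection{Algebraic data of a generalized contact form}\label{2.1}
Let $M$ be a smooth five--manifold and $\cH\subset TM$ a generic
distribution of rank two. This means that $T^{-2}M:=\cH+[\cH,\cH]$ is
a subbundle of rank three and that the Lie bracket induces
isomorphisms
$$
\Lambda^2\cH\to T^{-2}M/\cH,\qquad
(T^{-2}M/\cH)\otimes\cH\to TM/T^{-2}M .
$$
Throughout, $\xi,\eta,\ga$ denote sections of $\cH$, $\rho$ denotes a
section of $T^{-2}M$, and $\ze$ is an arbitrary vector field. We will
repeatedly use that if a two--form $\psi$ vanishes on each pair among
three vector fields $X,Y,Z$, then
\begin{equation}\label{dpsi}
d\psi(X,Y,Z)=\psi(X,[Y,Z])+\psi(Y,[Z,X])+\psi(Z,[X,Y]).
\end{equation}

\begin{defn}
  A \textit{generalized contact form} is a section $\al$ of
  $(T^{-2}M)^*$ whose kernel in each point is $\cH$.
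\end{defn}

Such forms exist locally, and any two differ by a nowhere vanishing
factor. Let us fix one. The first isomorphism above shows that
$\om(\xi,\eta):=\al([\xi,\eta])$ is a non--degenerate two--form on
$\cH$. The second one gives a surjective bundle map $J:TM\to\cH$ with
kernel $T^{-2}M$, which is characterized by
$$
J[\rho,\xi]=\al(\rho)\xi .
$$
Define a two--form $\si$ and one--forms $\xi^\flat$ on $M$ by
$$
\si(\ze,\ze'):=\om(J\ze,J\ze'),\qquad \xi^\flat(\ze):=\om(\xi,J\ze).
$$
The one--forms vanishing on $T^{-2}M$ are the compositions $\nu J$
with $\nu\in\Ga(\cH^*)$. The two--forms annihilated by $T^{-2}M$ are
the multiples of $\si$, and a three--form annihilated by $T^{-2}M$ is
zero. Moreover,
\begin{align}
\nu J\wedge\xi^\flat&=\nu(\xi)\,\si,\label{ida}\\
d(\nu J)(\rho,\xi)&=-\al(\rho)\,\nu(\xi),\label{idb}\\
d\si(\xi,\rho,\ze)&=\al(\rho)\,\xi^\flat(\ze).\label{idc}
\end{align}
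For \eqref{ida}, insert $\xi$ into the equation $\nu\wedge\om=0$ on
$\cH$ and pull back along $J$. The left hand sides of \eqref{idb} and
\eqref{idc} equal $-\nu(J[\rho,\xi])$ and $\si(\ze,[\xi,\rho])$, so
these two identities follow from the definition of $J$.

\subsection{The canonical extension and the Reeb field}\label{2.2}

\begin{prop}\label{ext}
  A generalized contact form has a unique extension to a one--form on
  $M$, again denoted by $\al$, such that
  \begin{equation}\label{extdef}
  i_\xi d\si=\al\wedge\xi^\flat\quad\text{for all }\xi\in\Ga(\cH).
  \end{equation}
  There is a unique $r\in\Ga(T^{-2}M)$ such that $\al(r)=1$ and
  $d\al(r,\xi)=0$ for all $\xi\in\Ga(\cH)$.
\end{prop}
\begin{pf}
  Let $\tilde\al$ be any extension. By \eqref{idc}, the form
  $i_\xi d\si-\tilde\al\wedge\xi^\flat$ is annihilated by $T^{-2}M$.
  Hence there is a $\mu\in\Ga(\cH^*)$ such that
  \begin{equation}\label{mu}
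  i_\xi d\si=\tilde\al\wedge\xi^\flat+\mu(\xi)\,\si .
  \end{equation}
  By \eqref{ida}, adding $\nu J$ to $\tilde\al$ replaces $\mu$ by
  $\mu-\nu$, so exactly one extension has $\mu=0$. The condition
  $\al(r)=1$ determines $r$ up to a section of $\cH$. Since
  $d\al|_{\cH\times\cH}=-\om$ is non--degenerate, exactly one choice
  satisfies the second condition.\qed
\end{pf}

We call $r$ the \textit{generalized Reeb field} and put
$\tau:=i_rd\si$. Then
\begin{equation}\label{tau}
i_r\tau=0,\qquad i_\xi\tau=-\xi^\flat,\qquad d\si=\al\wedge\tau .
\end{equation}
Indeed, the second equation follows from \eqref{idc}. The first two
equations and \eqref{extdef} show that $d\si-\al\wedge\tau$ is
annihilated by $r$ and by $\cH$, which gives the third.

\subsection{The three--form and the metric}\label{2.3}
Define a three--form $\Th$ and a symmetric bilinear form $g_\al$ on
$TM$ by
\begin{equation}\label{metric}
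\Th:=4\al\wedge d\al-3\,d\tau,\qquad
g_\al(\ze,\ze):=\tfrac15\Th(r,J\ze,\ze)-\tfrac43\al(\ze)^2 .
\end{equation}

\begin{prop}\label{sign}
  For $\xi,\eta\in\Ga(\cH)$ and any vector field $\ze$, we have
  \begin{equation}\label{ten}
  \Th(\xi,\eta,\ze)=-10\,\om(\xi,\eta)\,\al(\ze).
  \end{equation}
  The form $g_\al$ is non--degenerate of signature $(2,3)$.
\end{prop}
\begin{pf}
  Differentiating $d\si=\al\wedge\tau$ gives
  $\al\wedge d\tau=d\al\wedge\tau$. The right hand side vanishes on
  $(r,\xi,\eta,\ze)$, because $i_r\tau$, $d\al(r,\xi)$, $d\al(r,\eta)$
  and $\tau(\xi,\eta)$ are zero. Thus
  $d\tau(\xi,\eta,\ze)=\al(\ze)\,d\tau(r,\xi,\eta)$. By \eqref{dpsi}
  and \eqref{tau},
  $$
  d\tau(r,\xi,\eta)=\tau(\xi,[\eta,r])+\tau(\eta,[r,\xi])
  =2\om(\xi,\eta).
  $$
  Since $(\al\wedge d\al)(\xi,\eta,\ze)=-\om(\xi,\eta)\al(\ze)$, we
  obtain \eqref{ten}.

  Polarizing \eqref{metric} now gives
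  $g_\al(\xi,\ze)=\frac1{10}\Th(r,J\ze,\xi)=\xi^\flat(\ze)$. So $\cH$
  is orthogonal to $T^{-2}M$ and is paired non--degenerately with
  $TM/T^{-2}M$. As $g_\al(r,r)=-\frac43$, each tangent space is the
  orthogonal sum of a negative line and two hyperbolic planes.\qed
\end{pf}

\subsection{The original formula for the metric}\label{2.4}
Let us recall the definitions of \cite[2.2--2.4]{CS}, where $J\ze$ is
written as $\ze_1$. Any $\tilde r\in\Ga(T^{-2}M)$ with
$\al(\tilde r)=1$ gives a partial connection
$\nabla_\xi\eta:=J[\xi,[\tilde r,\eta]]$ on $\cH$. The Reeb field of
\cite{CS} is the $\tilde r$ for which $\nabla\om=0$, and the extension
used there is the $\tilde\al$ for which $i_{\tilde r}d\tilde\al$
vanishes on $\cH$. We will see that these are our $r$ and $\al$. In
terms of them, one puts
\begin{align*}
\om(\xi,\eta)\,\Phi(\ga)&:=\nabla_\xi\nabla_\eta\ga
 -\nabla_\eta\nabla_\xi\ga-\nabla_{[\xi,\eta]-\om(\xi,\eta)r}\,\ga,\\
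\Psi(\ga)&:=\tfrac12J[r,[r,\ga]],\\
\pi_{-1}(\ze)&:=-\tfrac25\Phi(J\ze)+\tfrac75\Psi(J\ze)+\ze_2,
\end{align*}
where $\ze_2\in\Ga(\cH)$ is defined by
\begin{equation}\label{dec}
\ze=[r,J\ze]+\al(\ze)r+\ze_2 .
\end{equation}
The metric of \cite{CS} is the right hand side of \eqref{CS} below.

\begin{prop}\label{same}
  The Reeb field and the extension of \cite{CS} exist, are unique, and
  agree with those of Proposition \ref{ext}. Moreover,
  \begin{equation}\label{CS}
  g_\al(\ze,\ze')=d\al(J\ze,\pi_{-1}(\ze'))+d\al(J\ze',\pi_{-1}(\ze))
  -\tfrac43\al(\ze)\al(\ze').
  \end{equation}
\end{prop}
\begin{pf}
  For any $\tilde r$ as above, \eqref{idb} shows that there is a
  unique extension $\tilde\al$ such that $i_{\tilde r}d\tilde\al$
  vanishes on $\cH$, i.e.~such that $\tilde\al([\tilde r,\eta])=0$ for
  all $\eta$. Evaluate \eqref{mu} on $[\tilde r,\eta]$ and
  $[\tilde r,\ga]$. Since $i_\xi d\si$ is the Lie derivative of $\si$
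  along $\xi$, this gives
  $(\nabla_\xi\om)(\eta,\ga)=\mu(\xi)\om(\eta,\ga)$. Hence
  $\nabla\om=0$ is equivalent to $\tilde\al=\al$, and thus to
  $\tilde r=r$.

  Next put $\ep:=[r,\ga]$, so that $\al(\ep)=0$. From \eqref{dec} we
  get $J[\xi,\ze]=\nabla_\xi J\ze-\al(\ze)\xi$, and in particular
  $J[\xi,[\eta,\ep]]=\nabla_\xi\nabla_\eta\ga+d\al(\eta,\ep)\xi$.
  Applying $J$ to the Jacobi identity for $\xi,\eta,\ep$ therefore
  yields
  $$
  \om(\xi,\eta)\Phi(\ga)=2\om(\xi,\eta)\Psi(\ga)
  +d\al(\xi,\ep)\eta-d\al(\eta,\ep)\xi .
  $$
  The right hand side is tensorial and skew in $\xi$ and $\eta$, so
  $\Phi$ is well defined. Applying $\om(\xi,\ )$ and using that $\eta$
  is arbitrary, we obtain
  \begin{equation}\label{PhiPsi}
  d\al(\xi,[r,\ga])=d\al\bigl(\xi,2\Psi(\ga)-\Phi(\ga)\bigr).
  \end{equation}
  Now take $\xi=\ga=J\ze$. By \eqref{dpsi} and \eqref{tau},
  $d\tau(r,\xi,\ep)=\tau(\xi,[\ep,r])=-2d\al(\xi,\Psi(\xi))$. Together
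  with \eqref{dec}, \eqref{ten} and \eqref{PhiPsi}, this shows that
  \begin{align*}
  \Th(r,\xi,\ze)&=4d\al(\xi,\ep)+6d\al(\xi,\Psi(\xi))
   +10\,d\al(\xi,\ze_2)\\
  &=d\al\bigl(\xi,14\Psi(\xi)-4\Phi(\xi)+10\ze_2\bigr)
   =10\,d\al(\xi,\pi_{-1}(\ze)).
  \end{align*}
  This is \eqref{CS} for $\ze'=\ze$. The general case follows since
  both sides are symmetric and bilinear over $\mathbb R$.\qed
\end{pf}

\subsection{Twisting by a one--form}\label{2.5}
Under a rescaling by a function $u$, the derivative of a form that is
multiplied by $u^w$ acquires an additional term $w\,u^{-1}du$ wedged
with that form. The next lemma says that such terms do not affect the
metric. We allow any one--form $\ka$ in place of $u^{-1}du$. This does
not change the proof, and it will also cover Cartan's coframe.

\begin{lem}\label{key}
  Let $\al$ be a generalized contact form and $\ka\in\Om^1(M)$.
  Suppose that $\al'\in\Om^1(M)$ agrees with $\al$ on $T^{-2}M$, that
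  $r'\in\Ga(T^{-2}M)$ satisfies $\al(r')=1$, and that
  $\tau'\in\Om^2(M)$ satisfies $i_{r'}\tau'=0$. Assume further that
  \begin{equation}\label{hyp}
  d\si+3\ka\wedge\si=\al'\wedge\tau',\qquad
  (d\al'+\ka\wedge\al')(r',\xi)=0
  \end{equation}
  for all $\xi\in\Ga(\cH)$. Putting
  $\Th':=4\al'\wedge d\al'-3(d\tau'+2\ka\wedge\tau')$, we then have
  $$
  g_\al(\ze,\ze)=\tfrac15\Th'(r',J\ze,\ze)-\tfrac43\al'(\ze)^2 .
  $$
\end{lem}
\begin{pf}
  Define $v\in\Ga(\cH)$ by $\om(\xi,v)=\ka(\xi)$ for all $\xi$, and
  put $\be:=\ka J=-v^\flat$ and $h:=3\ka(r')$. We claim that
  \begin{equation}\label{shift}
  \al'=\al+3\be,\qquad r'=r+4v,\qquad
  \tau'=\tau-4\al\wedge\be+h\si .
  \end{equation}
  Insert $\xi$ into the first equation in \eqref{hyp}. By
  \eqref{extdef} and \eqref{ida}, this gives
  $(\al+3\be)\wedge\xi^\flat=-\al'\wedge i_\xi\tau'$. Inserting $r'$
  as well, we get $i_\xi\tau'=-\xi^\flat$. Hence
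  $(\al+3\be-\al')\wedge\xi^\flat=0$ for all $\xi$, so
  $\al'=\al+3\be$. By \eqref{idb}, the second equation in \eqref{hyp}
  now reads $\om(\xi,r'-r)-3\ka(\xi)-\ka(\xi)=0$, so $r'=r+4v$.
  Finally,
  $\tau'=i_{r'}(d\si+3\ka\wedge\si)=\tau+4\al\wedge v^\flat+h\si$.

  When \eqref{shift} is inserted into $\Th'$, the two terms
  $\pm12\,\al\wedge d\be$ cancel, and we are left with
  $$
  \Th'=\Th+\be\wedge(24\,d\al+36\,d\be)-3\,d(h\si)-6\ka\wedge\tau' .
  $$
  We evaluate this on $(r',\xi,\ze)$ for $\xi=J\ze$, and write
  $a:=\al(\ze)$ and $b:=\be(\ze)=\om(\xi,v)$. By \eqref{idc} and the
  equations $i_{r'}\tau'=0$ and $i_\xi\tau'=-\xi^\flat$, the last two
  terms give multiples of $\xi^\flat(\ze)=\om(\xi,\xi)=0$. By
  \eqref{ten}, $\Th(4v,\xi,\ze)=40ab$. Further, $\be$ vanishes on $r'$
  and $\xi$, while $d\al(r',\xi)=4b$ and, by \eqref{idb},
  $d\be(r',\xi)=-b$. Therefore
  $$
  \Th'(r',\xi,\ze)-\Th(r,\xi,\ze)=40ab+60b^2
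  =\tfrac{20}3\bigl((a+3b)^2-a^2\bigr).
  $$
  Since $\al'(\ze)=a+3b$, this is the assertion.\qed
\end{pf}

\subsection{The main result}\label{2.6}
By Proposition \ref{same}, the following is the main theorem of
\cite{CS}. Allowing $u$ to be negative includes the change of sign of
$\al$.

\begin{thm}\label{main}
  Let $\al$ be a generalized contact form for a generic rank two
  distribution $\cH$ on a five--manifold, and let $u$ be a nowhere
  vanishing smooth function. Then $g_{u\al}=u^2g_\al$, and in
  particular $g_{e^f\al}=e^{2f}g_\al$. Hence the metrics associated to
  local generalized contact forms define a conformal structure of
  signature $(2,3)$, which depends only on $\cH$.
\end{thm}
\begin{pf}
  Mark the objects associated to $u\al$ by a hat, so $\hat\al$ is its
  canonical extension. By definition, $\hat\om=u\om$ and $\hat J=uJ$,
  so $\hat\si=u^3\si$. Put
  $$
  \ka:=u^{-1}du,\qquad \al':=u^{-1}\hat\al,\qquad r':=u\hat r,\qquad
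  \tau':=u^{-2}\hat\tau .
  $$
  The equations $d\hat\si=\hat\al\wedge\hat\tau$ and
  $d\hat\al(\hat r,\xi)=0$ turn into \eqref{hyp}, and
  $\hat\Th=u^2\Th'$. Thus Lemma \ref{key} applies and gives
  $$
  g_{u\al}(\ze,\ze)
  =u^2\bigl(\tfrac15\Th'(r',J\ze,\ze)-\tfrac43\al'(\ze)^2\bigr)
  =u^2g_\al(\ze,\ze).\qed
  $$
\end{pf}

\section{The comparison with Nurowski's metric}\label{3}
We now recall how Nurowski's class is defined and then apply Lemma
\ref{key} a second time.

\subsection{Cartan's coframe and Nurowski's class}\label{3.1}
Pulling back Cartan's forms along a local section of his bundle, one
obtains a local coframe $\theta^1,\dots,\theta^5$ on $M$ and
one--forms $\Om_1,\dots,\Om_7$. The distribution $\cH$ is the common
kernel of $\theta^1,\theta^2,\theta^3$. Writing $\theta^{ij}$ for
$\theta^i\wedge\theta^j$, and likewise for three indices, one has
\begin{equation}\label{cartan}
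\begin{aligned}
d\theta^1&=\theta^1\wedge(2\Om_1+\Om_4)+\theta^2\wedge\Om_2
  +\theta^{34},\\
d\theta^2&=\theta^1\wedge\Om_3+\theta^2\wedge(\Om_1+2\Om_4)
  +\theta^{35},\\
d\theta^3&=\theta^1\wedge\Om_5+\theta^2\wedge\Om_6
  +\theta^3\wedge(\Om_1+\Om_4)+\theta^{45},\\
d\theta^4&=\theta^1\wedge\Om_7+\tfrac43\theta^3\wedge\Om_6
  +\theta^4\wedge\Om_1+\theta^5\wedge\Om_2,\\
d\theta^5&=\theta^2\wedge\Om_7-\tfrac43\theta^3\wedge\Om_5
  +\theta^4\wedge\Om_3+\theta^5\wedge\Om_4 .
\end{aligned}
\end{equation}
By definition, Nurowski's class is locally represented by
$$
g_N(\ze,\ze)=2\theta^1(\ze)\theta^5(\ze)-2\theta^2(\ze)\theta^4(\ze)
+\tfrac43\theta^3(\ze)^2,
$$
see \cite[5.3]{Nurowski}, or \cite[(0.1) and (0.2)]{Randall} for this
form of the equations. The metric $g_N$ has signature $(3,2)$. With
the convention of \cite{CS} that the signature is $(2,3)$, the
representative is $-g_N$.

\subsection{The three--form in Cartan's coframe}\label{3.2}

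\begin{thm}\label{nur}
  For a coframe satisfying \eqref{cartan}, the restriction $\al$ of
  $\theta^3$ to $T^{-2}M$ is a generalized contact form, and
  $g_\al=-g_N$. Consequently, the metric associated to any generalized
  contact form belongs to Nurowski's conformal class.
\end{thm}
\begin{pf}
  Let $e_1,\dots,e_5$ be the dual frame, so $e_4$ and $e_5$ span
  $\cH$. The first two equations in \eqref{cartan} show that $T^{-2}M$
  is the common kernel of $\theta^1$ and $\theta^2$. So $\al$ is a
  generalized contact form, and the same equations give
  $J\ze=-\theta^1(\ze)e_4-\theta^2(\ze)e_5$. By the third equation
  $\om=-\theta^{45}$ on $\cH$, whence $\si=-\theta^{12}$. Put
  $$
  \ka:=\Om_1+\Om_4,\qquad \al':=\theta^3,\qquad r':=e_3,\qquad
  \tau':=\theta^{24}-\theta^{15},
  $$
  and $\lambda:=\theta^1\wedge\Om_5+\theta^2\wedge\Om_6$. From
  \eqref{cartan} and the Leibniz rule we get
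  \begin{align*}
  d\si+3\ka\wedge\si&=\al'\wedge\tau',\\
  d\al'+\ka\wedge\al'&=\lambda+\theta^{45},\\
  d\tau'+2\ka\wedge\tau'&=\tfrac43\theta^3\wedge\lambda-2\theta^{345}
   +2\theta^{12}\wedge\Om_7 .
  \end{align*}
  The first two lines show that Lemma \ref{key} applies, and the last
  two give
  $$
  \Th'=10\,\theta^{345}-6\,\theta^{12}\wedge\Om_7 .
  $$
  The second summand vanishes on $(e_3,J\ze,\ze)$, so
  \begin{align*}
  g_\al(\ze,\ze)&=2\theta^{45}(J\ze,\ze)-\tfrac43\theta^3(\ze)^2\\
  &=-2\theta^1(\ze)\theta^5(\ze)+2\theta^2(\ze)\theta^4(\ze)
   -\tfrac43\theta^3(\ze)^2=-g_N(\ze,\ze).
  \end{align*}
  The last assertion now follows from Theorem \ref{main}.\qed
\end{pf}

\end{document}
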